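\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Rmk}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[The complexity of class numbers of definite lattices]
{Class numbers of definite quadratic lattices are \#P-complete in every rank at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass of a genus of definite lattices is a product of local factors. We ask whether the class number can be computed as easily. For every fixed $n\geq 3$, we prove that computing the class number of a positive definite quadratic lattice of rank $n$ over $\Z$ is \#P-complete under randomized reductions, even for diagonal forms whose coefficients are given in factored form. As an application, type numbers of definite quaternion orders are \#P-hard. For hermitian lattices of fixed rank over a fixed imaginary quadratic field, the class number is instead a bounded sum of Euler products, computable in polynomial time from the prime factors of the discriminant. No unproved hypothesis on $L$-functions is used.
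\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
The first thing one wants to know about the classification of definite forms in a genus is how many classes there are. For a positive definite lattice $L$, the class number and the mass are
\[
h(L)=\sum_{L'\in\gen(L)}1,\qquad m(L)=\sum_{L'\in\gen(L)}\frac{1}{\#\Aut(L')},
\]
where $L'$ runs over the isometry classes in the genus. The Smith--Minkowski--Siegel formula expresses $m(L)$ through local densities, and these are now well understood. Conway and Sloane \cite{CS} gave them for quadratic lattices over $\Z$. Gan and Yu \cite{GY} computed them in odd residue characteristic by means of smooth integral models. Cho \cite{C} constructed such models over all local fields and proposed a conjecture on their special fibers, with the enumeration of a genus as his motivation. The conjecture was proved by Cho, Lee and Lee \cite{CLL}, who obtained a closed formula for quadratic lattices over every dyadic field of characteristic zero. For a lattice of fixed odd rank over $\Z$, the mass can be computed in polynomial time once the determinant has been factored.

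Nothing comparable is known for $h(L)$. One can list the classes (see \cite{ACGW} for recent work), but their number may be exponential in the length of the input. One can also correct the mass by the contributions of nontrivial automorphisms, as in Eichler's class number formula and in \cite{As}, \cite{HK}. For ternary lattices, or equivalently for type numbers of quaternion orders, exact formulas are found in \cite{P}, \cite{CO}, \cite{LZ}, \cite{LWZ}. The type number formulas contain sums over divisors of the level, so the number of terms grows exponentially with the number of primes.

In this paper, we show that this difficulty is intrinsic. Recall that \#P is the class of functions which count the solutions of a problem in NP, and that counting the perfect matchings of a bipartite graph is \#P-complete \cite{Va}.

\begin{Thm}[Theorem \ref{main}]\label{introA}
Fix $n\geq 3$. The class number of a positive definite quadratic lattice of rank $n$ over $\Z$, as a function of its Gram matrix, is \#P-complete under randomized polynomial time reductions. It remains so for diagonal forms $a_1x_1^2+\cdots+a_nx_n^2$ given together with the prime factorizations of the $a_i$.
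\end{Thm}

More precisely, the number of perfect matchings of a bipartite graph can be read off from the class numbers of ten diagonal forms of rank $n$. So the class number is not a sum of polynomially many Euler products with efficiently computable factors, unless every problem in \#P, and hence in NP, can be solved in randomized polynomial time. The case $n=3$ gives the following.

\begin{Cor}[Corollary \ref{type}]
Computing the type number of an order in a definite quaternion algebra over $\Q$ is \#P-hard under randomized reductions, even if the factorization of its discriminant is given.
\end{Cor}

This should be compared with the work of Kirschmer and Voight \cite{KV} on ideal class numbers of definite Eichler orders. They showed that an efficient algorithm for these would factor RSA moduli. Over $\Q$, however, that problem becomes easy when the factorization is supplied. We are not aware of an earlier NP-hardness result for class numbers of genera. Manders and Adleman \cite{MA} used the Chinese remainder theorem to prove NP-completeness for certain binary quadratic equations, and our encoding by Legendre symbols is in the same spirit.

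Quadratic and hermitian lattices behave alike as far as the mass is concerned. For class numbers they do not.

\begin{Thm}[Theorem \ref{herm}]\label{introB}
Fix an imaginary quadratic field $E$ and $n\geq 1$. The class number of a positive definite hermitian $\mathcal O_E$-lattice of rank $n$ can be computed in deterministic polynomial time from the lattice and the prime factors of its discriminant.
\end{Thm}

The proof of Theorem \ref{introB} follows the classical trace formula method. The point to be checked is that the wild primes cost only polynomial time, and here we use the smooth integral models of \cite{C}.

We now explain the proof of Theorem \ref{introA}. The orthogonal group contains reflections, and a reflection has a global invariant, the square class $d$ of the norm of its root. We attach primes to the edges and to the vertices of a graph. The integer $d$ then selects a set of edges, and the local conditions at the vertex primes say that each vertex meets this set an odd number of times. By the mass formula, a reflection has weight about $d^{-(n-2)/2}$, so the smallest such sets dominate. These are the perfect matchings.

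The weight also contains Legendre symbols between edge primes, which we cannot prescribe, and for odd $n$ it contains a value of a Dirichlet $L$-function. To count exactly, both must be removed with an exponentially small error. We do this by attaching many random primes to each edge, so that a single class number already contains an average over exponentially many $d$. A possible Siegel zero leaves one extra term, which we cancel by comparing several lattices.

The paper is organized as follows. Section 2 fixes notations and recalls the mass formula. In Section 3 we construct the lattices and express their class numbers as character sums. These sums are evaluated in Section 4. Theorem \ref{introA} and its corollary are proved in Section 5, and Theorem \ref{introB} in Section 6.

\section{Notations}

\subsection{Lattices}
In Sections 2--5, a lattice is a free $\Z$-module of finite rank with a positive definite $\Z$-valued symmetric bilinear form $B$. We put $Q(x)=B(x,x)$ and $L_p=L\otimes\Z_p$, and we write $\langle a_1,\dots,a_n\rangle$ for a diagonal lattice. The rank $n\geq 3$ is fixed, and implied constants depend only on $n$. The number of distinct prime factors of $d$ is $\omega(d)$, and $\leg{\cdot}{\cdot}$ is the Jacobi symbol.

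For odd $p$, a $\Z_p$-lattice is diagonalizable. We call the valuations of the diagonal entries its \emph{exponents}. The exponents, together with the square classes of the determinants of the Jordan constituents, form a complete set of invariants \cite[92:2]{O}. In particular, orthogonal summands can be cancelled.

\subsection{The mass formula}
Let $p$ be odd. For a unimodular $\Z_p$-lattice $N$ of rank $k$, put
\[
\eta(N)=\prod_{0<2j<k}(1-p^{-2j})^{-1}\times
\begin{cases}
1&\text{if $k$ is odd},\\
\left(1-\leg{(-1)^{k/2}\det N}{p}p^{-k/2}\right)^{-1}&\text{if $k$ is even}.
\end{cases}
\]
Let $M$ be a lattice of rank $l$ whose exponents at $p$ are $e_1,\dots,e_l$. Let $b_p$ be the number of distinct exponents. Put
\[
\ell_p(M)=\sum_{i<j}|e_i-e_j|,\qquad \lambda_p(M)=2^{1-b_p}\,p^{\ell_p(M)/2}\prod_N\eta(N),
\]
where $N$ runs over the nonzero Jordan constituents of $M_p$, rescaled to be unimodular.

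\begin{Thm}[\cite{CS}]\label{mass}
If $l\geq 2$, then
\[
m(M)=\gamma(M_2)\prod_{p\text{ odd}}\lambda_p(M),
\]
the product being taken in increasing order of $p$. The constant $\gamma(M_2)>0$ depends only on the isometry class of $M_2$. For unimodular $M_2$, it is a rational multiple of a power of $\sqrt\pi$, the power depending only on $l$.
\end{Thm}

Finite subgroups of $\mathrm{GL}_l(\Z)$ have bounded order, and $L(1,\chi)\ll\log f$ for a nonprincipal character modulo $f$. Therefore, if $1\leq l\leq n$ and $\mathrm{ord}_2(\det M)\leq 2n$, we have
\begin{equation}\label{crude}
h(M)\ll m(M)\ll 2^{O(\omega(\det M))}\log(2\det M)\prod_{p\text{ odd}}p^{\ell_p(M)/2}.
\end{equation}

\subsection{Complexity}
Integers are written in binary. A function is \emph{\#P-hard under randomized reductions} if every function in \#P can be computed, with probability at least $2/3$, by a randomized polynomial time algorithm which may ask for its values. It is \emph{\#P-complete} if it also lies in \#P. Primality can be tested in polynomial time \cite{AKS}.

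\section{Lattices attached to a graph}

Let $\Gamma$ be a simple bipartite graph with $w$ vertices on each side. Let $V$ be its vertex set, $\mathcal E$ its edge set, and $\per(\Gamma)\leq w^w$ its number of perfect matchings. Adding isolated edges does not change $\per(\Gamma)$, so we assume that $w$ is large. The symbol $o(1)$ refers to $w\to\infty$ and is uniform in $\Gamma$. Put
\[
T=w^3,\qquad \varepsilon=2^{-w^2},\qquad P=2^{w^6},\qquad K=2^{w^{12}},\qquad X=2^{w^{24}},
\]
and let $\mathcal P$ be the set of primes $q\equiv1\pmod 8$ with $P<q\leq(1+\varepsilon)P$.

Let $J\subset\{1,\dots,n\}$ be the set of medians. Thus $J=\{(n+1)/2\}$ for odd $n$, and $J=\{n/2,\,n/2+1\}$ for even $n$. Note that $1\notin J$. We also put
\[
\alpha=\sum_{1\leq i<j\leq n}(j-i),\qquad \nu=\lfloor n^2/4\rfloor .
\]

\subsection{Construction of $L^{(1)}$ and $L^{(2)}$}\label{construction}
Suppose that we are given distinct elements of $\mathcal P$,
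\begin{equation}\label{pool}
q_{e,j}\quad(e\in\mathcal E,\ 1\leq j\leq T),\qquad \rho_i\quad(i\in J),\qquad r_1,r_2,r_3,r_4.
\end{equation}
We call the $q_{e,j}$ the \emph{edge primes} and denote their product by $D$. Suppose also that we are given distinct primes $p_0$ and $p_v$ ($v\in V$) in $(X,2X]$ with the following properties.
\begin{itemize}
\item We have $p_0\equiv 5\pmod 8$, and every prime in \eqref{pool} is a square modulo $p_0$.
\item We have $p_v\equiv 1\pmod 8$, and the primes in \eqref{pool} which are not squares modulo $p_v$ are exactly the $\rho_i$ and the $q_{e,j}$ with $v\in e$.
\end{itemize}
Let $\mathcal V$ be the set of these $2w+1$ primes, and let $\Pi$ be their product. Fix $r\in\{1,r_1,\dots,r_4\}$ and put
\[
u_1=Dr,\qquad u_i=\rho_i^{2w+1}\ \ (i\in J),\qquad u_i=1\ \text{ for all other } i,\qquad U=u_1\cdots u_n .
\]
Then $\omega(U)\leq w^5+3$ and $U=2^{O(w^{11})}$. For $a\in\{1,2\}$, define
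\[
L^{(a)}=\langle u_1,\ u_2\Pi^{2a},\ u_3\Pi^{4a},\ \dots,\ u_n\Pi^{2a(n-1)}\rangle .
\]

All coefficients are $\equiv1\pmod 8$, so $L^{(a)}_2\cong\langle1,\dots,1\rangle$. If $q^f$ exactly divides $U$, the exponents at $q$ are $0,\dots,0,f$. At $p\in\mathcal V$, the exponents are the distinct numbers $2a(i-1)$. The two lattices $L^{(1)}$ and $L^{(2)}$ are isometric at all primes outside $\mathcal V$. So Theorem \ref{mass} gives
\begin{equation}\label{ratio}
m(L^{(2)})=\Pi^{\alpha}\,m(L^{(1)}).
\end{equation}

\subsection{Automorphisms}
We first show that, apart from $\pm1$, only certain reflections matter.

\begin{Lem}\label{invol}
Every automorphism $g$ of a lattice in $\gen(L^{(a)})$ satisfies $g^2=1$.
\end{Lem}
\begin{proof}
Work over $\Z_p$ with $p=p_0$, in a basis with Gram matrix $\mathrm{diag}(z_1,\dots,z_n)$, where the valuations of the $z_i$ increase strictly. Every isometry $g$ satisfies $(g^{-1})_{ij}=g_{ji}z_j/z_i$. Hence every isometry is lower triangular modulo $p$, and $g_{ii}^2\equiv1\pmod p$. Thus $g^2$ is unipotent modulo $p$. Since $g$ has finite order, the order of $g^2$ is a power of $p$. But $\mathrm{GL}_n(\Q)$ has no element of order $p>n+1$.
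\end{proof}

For a nonempty proper subset $S$ of $\{1,\dots,n\}$, put $\cut(S)=\sum_{i\in S,\,j\notin S}|i-j|$.

\begin{Lem}\label{cut}
We have $\cut(S)\geq\nu$. Equality holds if and only if $S$ or its complement is $\{i\}$ with $i\in J$.
\end{Lem}
\begin{proof}
For $1\leq k<n$, let $N_k$ be the number of pairs $i\leq k<j$ with exactly one member in $S$. Then $\cut(S)=\sum_kN_k$. The complete bipartite graph on $k$ and $n-k$ vertices has edge connectivity $\min(k,n-k)$. So $N_k\geq\min(k,n-k)$, and these lower bounds add up to $\nu$. If $2\leq\#S\leq n-2$, then $N_1\geq2$, and the inequality is strict. Finally, $\sum_j|i-j|$ equals $\nu$ exactly for $i\in J$.
\end{proof}

Let $L'\in\gen(L^{(a)})$, and let $\sigma\neq\pm1$ be an automorphism of $L'$. Let $L^{\pm}$ be the sublattice on which $\sigma=\pm1$. Then $2L'\subset L^+\perp L^-\subset L'$, so $L'_p=L_p^+\perp L_p^-$ for odd $p$. For $p\in\mathcal V$, let $S_p$ be the set of $i$ such that $2a(i-1)$ is an exponent of $L^-_p$. Its cardinality is the rank of $L^-$, and
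\begin{equation}\label{ell}
\ell_p(L^+)+\ell_p(L^-)=2a\,(\alpha-\cut(S_p)).
\end{equation}

\begin{Def}
We call $\sigma$ a \emph{median reflection} if, for every $p\in\mathcal V$, we have $S_p=\{i_p\}$ with $i_p\in J$. We put
\[
R_a=\sum_{L'\in\gen(L^{(a)})}\frac{\#\{\text{median reflections of }L'\}}{\#\Aut(L')}.
\]
\end{Def}

\begin{Prop}\label{hformula}
We have
\[
h(L^{(a)})=2m(L^{(a)})+2R_a+O\bigl(2^{O(w^{11})}X^{-1}\Pi^{a(\alpha-\nu)}\bigr).
\]
\end{Prop}
\begin{proof}
Write $h(L^{(a)})=\sum_{L'}\sum_{\sigma\in\Aut(L')}1/\#\Aut(L')$. The elements $\pm1$ contribute $2m(L^{(a)})$. Since $n\geq3$, the negative of a reflection is not a reflection, so median reflections and their negatives contribute $2R_a$.

By Lemmas \ref{invol} and \ref{cut}, every remaining $\sigma$ is an involution with $\cut(S_p)\geq\nu$ for all $p\in\mathcal V$ and $\cut(S_p)\geq\nu+1$ for at least one $p$. Their contribution is at most the number of isomorphism classes of such pairs $(L',\sigma)$. Given $L^+$ and $L^-$, there are $O(1)$ choices for $L'$.

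We have $\mathrm{ord}_2(\det L^\pm)\leq2n$, so there are $O(1)$ choices for $L^\pm_2$. There are also $O(1)$ choices for $L^\pm_p$ at each $p\mid U\Pi$. These choices determine $\det L^\pm$, and hence the localizations at all other primes. So there are $2^{O(w^5)}$ possible pairs of genera for $(L^+,L^-)$. For each of them, \eqref{crude} and \eqref{ell} give
\[
h(L^+)h(L^-)\ll 2^{O(w^5)}\,U^{n}\prod_{p\in\mathcal V}p^{a(\alpha-\cut(S_p))}\leq 2^{O(w^{11})}X^{-1}\Pi^{a(\alpha-\nu)}.\qedhere
\]
\end{proof}

\subsection{The contribution of median reflections}
We call a positive divisor $d$ of $U$ \emph{admissible} if $\gcd(d,U/d)=1$ and $\leg{d}{p_v}=-1$ for all $v\in V$. Let $d$ be admissible, and let $q$ be a prime factor of $d$. If $q^f$ exactly divides $u_i$, with $f>0$, put $\theta_q(d)=\leg{du_i/q^{2f}}{q}$. Define
\[
\Theta(d)=\prod_{q\mid d}(1+\theta_q(d)).
\]
Note that
\begin{equation}\label{theta}
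\theta_q(d)=\leg{Dr/d}{q}\qquad\text{if } d\mid D .
\end{equation}
For even $n$, put $\mathcal L(d)=1$. For odd $n=2s+1$, put
\[
\chi_d(k)=\leg{(-1)^sUd}{k},\qquad \mathcal L(d)=\prod_{p\text{ odd}}\bigl(1+\chi_d(p)p^{-s}\bigr).
\]
Throughout, $\sum^\flat$ denotes a sum over odd squarefree positive integers. For odd $n$, we have
\begin{equation}\label{trunc}
\mathcal L(d)=\sum_{k\leq K}\nolimits^{\flat}\ \chi_d(k)k^{-s}+O(UK^{-1/2}),\qquad\text{and hence}\qquad \mathcal L(d)\ll w^{12}.
\end{equation}
This is clear for $s\geq2$. For $s=1$, the character $\chi_d$ is nonprincipal modulo $4U$. The identity $\mu^2(k)=\sum_{j^2\mid k}\mu(j)$ gives $\sum^\flat_{k\leq y}\chi_d(k)\ll U\sqrt y$. Both the product and the full series converge to $L(1,\chi_d)/L(2,\chi_d^2)$, and partial summation bounds the tail.

\begin{Prop}\label{Rformula}
Put $A=(2^{2-n}\#J)^{2w+1}\,2^{-\omega(U)}U^{(n-2)/2}$. There is a constant $c_n>0$, which depends only on $n$ and is a rational multiple of a power of $\sqrt\pi$, such that
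\[
R_a=c_nA\,\Pi^{a(\alpha-\nu)}\sum_{d\ \mathrm{admissible}}d^{-(n-2)/2}\,\Theta(d)\,\mathcal L(d)\,\bigl(1+O(w^5/P)\bigr).
\]
\end{Prop}
\begin{proof}
Let $\sigma$ be a median reflection of $L'$. Write $L^-=\Z x$ and $t=Q(x)$. Since $L'_2$ is unimodular and $x$ is primitive, the integrality of $\sigma$ gives $\mathrm{ord}_2(t)\leq1$. At an odd prime, $\mathrm{ord}_p(t)$ is an exponent of $L'_p$. Therefore
\[
t=\delta\,d\prod_{p\in\mathcal V}p^{2a(i_p-1)},\qquad \delta\in\{1,2\},\quad d\mid U,\quad \gcd(d,U/d)=1 .
\]
Comparing Jordan constituents of rank one at $p\in\mathcal V$, we get $\leg{\delta d}{p}=\leg{u_{i_p}}{p}$. At $p_0$, this forces $\delta=1$. At the primes $p_v$, it then says that $d$ is admissible. In particular $t\equiv1\pmod 8$, and $L'=\Z x\perp M$ with $M=L^+$. The automorphism group of the pair $(L',\sigma)$ is $\{\pm1\}\times\Aut(M)$. Hence
\begin{equation}\label{Rsum}
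R_a=\frac12\sum_t\ \sum_{M:\ \langle t\rangle\perp M\in\gen(L^{(a)})}\frac1{\#\Aut(M)},
\end{equation}
where $t$ runs over the integers of the above form with $\delta=1$ and $d$ admissible. There are $(\#J)^{2w+1}$ values of $t$ for each $d$.

Fix such a $t$. We determine when $L^{(a)}_p\cong\langle t\rangle\perp M_p$ has a solution $M_p$.
\begin{itemize}
\item For $p\in\mathcal V$, it has one because $d$ is admissible.
\item For odd $p\nmid d\Pi$, it has one because a unimodular $\Z_p$-lattice of rank at least $2$ represents all units.
\item For $q\mid d$, it has one if and only if $\theta_q(d)=1$.
\item For $p=2$, the solutions form a finite nonempty set $\mathcal S$ of isometry classes which depends only on $n$, since $t$ is the square of a $2$-adic unit.
\end{itemize}
At odd primes, the solution is unique up to isometry. Suppose that $\theta_q(d)=1$ for all $q\mid d$. By the Hasse--Minkowski theorem, $L^{(a)}\otimes\Q\cong\langle t\rangle\perp W$ for some space $W$. By Witt cancellation, each $M_p$ is a lattice on $W\otimes\Q_p$. So every $M_2\in\mathcal S$ occurs for exactly one genus of lattices $M$ in \eqref{Rsum}.

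We apply Theorem \ref{mass} to such an $M$, which has rank $n-1\geq2$. Its determinant is $Ud$ up to squares, and
\[
\lambda_p(M)=
\begin{cases}
2^{2-n}p^{a(\alpha-\nu)}&\text{if }p\in\mathcal V,\\
\frac12\,p^{f(n-2)/2}(1+O(1/P))&\text{if $p^f$ exactly divides $U/d$, $f>0$},\\
1+O(1/P)&\text{if }p\mid d.
\end{cases}
\]
At the other odd primes, $\lambda_p(M)$ is $\prod_{0<2j<n}(1-p^{-2j})^{-1}$, multiplied by $1+\chi_d(p)p^{-s}$ if $n=2s+1$. Completing these Euler products at the primes dividing $U\Pi$ changes them by a factor $1+O(w^5/P)$. Finally, $\Theta(d)$ is $2^{\omega(d)}$ if all $\theta_q(d)$ equal $1$, and is $0$ otherwise. This proves the formula, with
\[
c_n=\frac12\sum_{M_2\in\mathcal S}\gamma(M_2)\prod_{0<2j<n}(1-2^{-2j})\zeta(2j).\qedhere
\]
\end{proof}

\subsection{Perfect matchings}
Let $\mathcal D$ be the set of all products $\prod_{e\in\mathcal M}q_{e,j_e}$, where $\mathcal M$ is a perfect matching of $\Gamma$ and $1\leq j_e\leq T$. Then $\#\mathcal D=\per(\Gamma)T^w$. Define
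\begin{equation}\label{Zdef}
Z_r=\frac{h(L^{(1)})-\Pi^{-\alpha}h(L^{(2)})}{2c_nA\,\Pi^{\alpha-\nu}\,P^{-w(n-2)/2}\,T^w},
\qquad
\Sigma_r=T^{-w}\sum_{d\in\mathcal D}\Theta(d)\mathcal L(d).
\end{equation}

\begin{Thm}\label{ZSigma}
We have $Z_r=\Sigma_r+o(1)$.
\end{Thm}
\begin{proof}
Proposition \ref{Rformula} gives $R_2\ll2^{O(w^{11})}\Pi^{2(\alpha-\nu)}$. By \eqref{ratio} and Proposition \ref{hformula}, the numerator of $Z_r$ is therefore
\[
2R_1+O\bigl(2^{O(w^{11})}X^{-1}\Pi^{\alpha-\nu}\bigr).
\]
The denominator is at least $2^{-O(w^{11})}\Pi^{\alpha-\nu}$. Hence
\[
Z_r=T^{-w}\sum_{d\ \mathrm{admissible}}(P^w/d)^{(n-2)/2}\,\Theta(d)\mathcal L(d)\bigl(1+O(w^5/P)\bigr)+o(1).
\]

Let $d$ be admissible. If some $\rho_i$ divides $d$, then $d>P^{2w+1}$. Otherwise, admissibility means that each vertex lies on an odd number of the edges attached to the edge primes in $d$, counted with multiplicity. So $d$ contains at least $w$ edge primes, and if it contains exactly $w$, their edges form a perfect matching. Thus either $d\in\mathcal D$ or $d>P^{w+1}$. Conversely, every element of $\mathcal D$ is admissible.

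The terms with $d>P^{w+1}$ contribute $O(4^{\omega(U)}w^{12}P^{-1/2})=o(1)$. For $d\in\mathcal D$, we have $(P^w/d)^{(n-2)/2}=1+O(w\varepsilon)$ and $0\leq\Theta(d)\leq2^w$. Replacing the two factors close to $1$ by $1$ thus costs $O((2w)^ww^{13}\varepsilon)=o(1)$.
\end{proof}

\section{Averages of quadratic characters}

In this section, the primes \eqref{pool} are chosen independently and uniformly from $\mathcal P$. We use the following form of the prime number theorem. Here $\vartheta(y;f,b)$ is the sum of $\log p$ over the primes $p\leq y$ with $p\equiv b\pmod f$.

\begin{Thm}[Page; see {\cite[Chapter 20]{D}}]\label{page}
There is an absolute constant $c>0$ with the following property. To each large $x$ is attached at most one primitive real character $\psi$, with a number $\xi\in(1/2,1)$, such that
\[
\vartheta(y;f,b)=\frac{y}{\varphi(f)}-\frac{\psi(b)y^{\xi}}{\xi\varphi(f)}+O\bigl(xe^{-c\sqrt{\log x}}\bigr)
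\]
whenever $x\leq y\leq2x$, $f\leq e^{c\sqrt{\log x}}$ and $\gcd(b,f)=1$. The middle term is present only if $\psi$ exists and its conductor divides $f$. This conductor does not divide $8$.
\end{Thm}

Taking $x=P$ and $f=8$, we find that $\#\mathcal P\asymp\varepsilon P/\log P$. In particular, the primes \eqref{pool} are distinct with probability $1-o(1)$.

\subsection{Character sums over $\mathcal P$}
For odd $k$ and a real function $g$ on $\mathcal P$ with $|g|\leq1$, put
\[
\beta_g(k)=\frac1{\#\mathcal P}\sum_{q\in\mathcal P}g(q)\leg qk .
\]
We write $\beta(k)$ when $g=1$.

\begin{Lem}\label{sieve}
\begin{enumerate}
\item We have $\sum^\flat_{k\leq P^2}\beta_g(k)^8\ll 2^{4w^2}w^{24}$.
\item If $q,q'$ are independent and uniform in $\mathcal P$, and $|g|,|g'|\leq1$, then
\[
\mathbb E\Bigl[g(q)g'(q')\leg{q}{q'}\Bigr]\ll P^{-1/9}.
\]
\end{enumerate}
\end{Lem}
\begin{proof}
Write $(\#\mathcal P\cdot\beta_g(k))^4=\sum_{j\leq16P^4}a_j\leg jk$. By unique factorization, $\sum_ja_j^2\leq24(\#\mathcal P)^4$. The character $\leg\cdot k$ is primitive modulo $k$ for odd squarefree $k$. The large sieve \cite[Chapter 27]{D} states that
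\[
\sum_{k\leq Y}\ \sum_{\chi\bmod k\text{ primitive}}\Bigl|\sum_{j\leq N}a_j\chi(j)\Bigr|^2\ll(Y^2+N)\sum_j|a_j|^2 .
\]
With $Y=P^2$, it bounds the sum in (1) by $O((P/\#\mathcal P)^4)$. This proves (1).

The expectation in (2) is $\mathbb E[g'(q')\beta_g(q')]$. By H\"older's inequality and (1), its eighth power is $O(2^{4w^2}w^{24}/\#\mathcal P)$, which is $P^{-1+o(1)}$.
\end{proof}

Put $K_0=2^{5w^2}$. Suppose that the character $\psi$ attached to $x=P$ exists and that the odd part of its conductor is at most $K_0$. We then denote this odd part by $k_0$. It is squarefree and greater than $1$. Otherwise, we say that $k_0$ does not exist.

\begin{Lem}\label{beta}
We have
\[
\sum_{1<k\leq K,\ k\neq k_0}\nolimits^{\flat}\ \frac{\beta(k)^8}{k}\ll 2^{-w^2}w^{24}.
\]
If $k_0$ exists, then $\beta(k_0)\leq O(\varepsilon)$.
\end{Lem}
\begin{proof}
Let $1<k\leq K_0$ be odd and squarefree. Apply Theorem \ref{page} with $x=P$ and $f=8k$ at both ends of the interval defining $\mathcal P$. Multiply by $\leg bk$, and sum over the reduced classes $b\equiv1\pmod 8$. The first terms cancel. Since $\sqrt{\log P}\asymp w^3$, the error terms add up to $O(\varepsilon^2P)$. For $b\equiv 1\pmod 8$, the value $\psi(b)$ is the Jacobi symbol of $b$ modulo the odd part of the conductor. So the middle terms cancel if $k\neq k_0$, and their sum is negative if $k=k_0$. As $\log q=\log P+O(\varepsilon)$ on $\mathcal P$, we obtain $\beta(k)\ll\varepsilon$ for $k\neq k_0$, and $\beta(k_0)\leq O(\varepsilon)$. This range contributes $O(\varepsilon^8w^2)$ to the sum.

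By Lemma \ref{sieve}(1), the range $K_0<k\leq P^2$ contributes $O(2^{-w^2}w^{24})$.

In the range $P^2<k\leq K$, we use $\beta(k)^8\leq\beta(k)^2$ and extend the sum to all odd $k$. For distinct $q,q'\in\mathcal P$, the P\'olya--Vinogradov inequality bounds the partial sums of $\leg{qq'}k$ by $O(P\log P)$. Expanding the square and summing by parts, we get a contribution $O(\log K/\#\mathcal P+(\log P)/P)$.
\end{proof}

\subsection{Evaluation of $\Sigma_r$}
We can now remove the factors $\Theta(d)$ and $\mathcal L(d)$.

\begin{Thm}\label{average}
With probability $1-o(1)$, the primes \eqref{pool} are distinct and
\[
\Sigma_r=\per(\Gamma)+\leg r{k_0}\Xi+o(1)\qquad\text{for all } r\in\{1,r_1,\dots,r_4\},
\]
where the real number $\Xi$ does not depend on $r$. The middle term is absent if $n$ is even or $k_0$ does not exist.
\end{Thm}
\begin{proof}
We may assume that $\per(\Gamma)>0$. Fix $r$. Let $\mathcal I$ be the index set of the edge primes, with one more index for $r$ if $r\neq1$, and write $q_i$ for the prime with index $i\in\mathcal I$. The elements of $\mathcal D$ are the products $d_y=\prod_{i\in y}q_i$, where $y$ runs over a family of $w$-element subsets of $\mathcal I$. This family is not random. By \eqref{theta},
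\[
\Theta(d_y)=\sum_{I\subset y}\Theta_{y,I},\qquad \Theta_{y,I}=\prod_{i\in I}\ \prod_{j\in\mathcal I\setminus y}\leg{q_j}{q_i}.
\]
For odd squarefree $k$, put
\[
G_k=T^{-w}\sum_y\leg{d_y}k,\qquad F_k=T^{-w}\sum_y\ \sum_{\emptyset\neq I\subset y}\leg{d_y}k\Theta_{y,I}.
\]
These random variables are defined even when some primes coincide, and $G_1=\per(\Gamma)$. Assume for the moment that the primes are distinct. For even $n$, we have $\Sigma_r=G_1+F_1$. For $n=2s+1$, \eqref{trunc} gives
\begin{equation}\label{expand}
\Sigma_r=\sum_{k\leq K}\nolimits^{\flat}\ k^{-s}\leg{(-1)^sU}k(G_k+F_k)+o(1).
\end{equation}

We first bound $F_k$. All symbols $\leg{q_j}{q_i}$ are symmetric, by quadratic reciprocity. The unordered pairs $\{i,j\}$ occurring in $\Theta_{y,I}$ are the edges of the complete bipartite graph with parts $I$ and $\mathcal I\setminus y$. Since $0<\#I\leq w<\#(\mathcal I\setminus y)$, this edge set determines $(y,I)$. Thus, if $(y,I)\neq(y',I')$, some pair $\{i,j\}$ occurs exactly once in $\Theta_{y,I}\Theta_{y',I'}$. Fix all primes except $q_i$ and $q_j$. The corresponding term in the expansion of $F_k^2$ then has the form $T^{-2w}g(q_i)g'(q_j)\leg{q_i}{q_j}$ with $|g|,|g'|\leq1$, so Lemma \ref{sieve}(2) applies. There are at most $(2wT)^w$ pairs $(y,I)$. Hence
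\[
\mathbb E[F_k^2]\ll(2w/T)^w+(2w)^{2w}P^{-1/9}\ll4^{-w},
\]
uniformly in $k$. It follows that
\begin{equation}\label{Fbound}
\mathbb E\sum_{k\leq K}\nolimits^{\flat}\ |F_k|/k\ll w^{12}2^{-w}=o(1).
\end{equation}

Next, we have
\[
G_k=\sum_{\mathcal M}\prod_{e\in\mathcal M}\Bigl(\frac1T\sum_{j=1}^T\leg{q_{e,j}}k\Bigr),
\]
where $\mathcal M$ runs over the perfect matchings. The factors in each product are independent, and each has second moment at most $1/T+\beta(k)^2$. Therefore
\[
\mathbb E|G_k|\leq w^w\bigl(1/T+\beta(k)^2\bigr)^{w/2}\leq(2/w)^{w/2}+(2w)^w\beta(k)^8 .
\]
By Lemma \ref{beta},
\begin{equation}\label{Gbound}
\mathbb E\sum_{1<k\leq K,\ k\neq k_0}\nolimits^{\flat}\ |G_k|/k\ll w^{12}(2/w)^{w/2}+(2w)^w2^{-w^2}w^{24}=o(1).
\end{equation}

By Markov's inequality, the sums in \eqref{Fbound} and \eqref{Gbound} are $o(1)$ with probability $1-o(1)$, for all five values of $r$ at once. This settles the case of even $n$. In \eqref{expand}, only $G_1$ and $G_{k_0}$ remain. Neither $G_{k_0}$ nor $U/r$ depends on $r$, so we may take $\Xi=k_0^{-s}\leg{(-1)^sU/r}{k_0}G_{k_0}$.
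\end{proof}

\section{The complexity of class numbers}

\begin{Thm}\label{main}
Fix $n\geq3$.
\begin{enumerate}
\item The function which sends a positive definite integral Gram matrix of size $n$ to its class number lies in \#P.
\item There is a randomized polynomial time algorithm which, given a bipartite graph $\Gamma$, writes down ten positive definite diagonal lattices of rank $n$ with factored coefficients, and computes $\per(\Gamma)$ from their class numbers with probability at least $2/3$.
\end{enumerate}
Consequently, the class number in rank $n$ is \#P-complete under randomized reductions.
\end{Thm}
\begin{proof}
(1) We use the following facts on Minkowski reduction \cite[Chapter 12]{Ca}. Every class contains a reduced Gram matrix. Being reduced is defined by finitely many linear inequalities. An integral reduced matrix of determinant $\Delta$ has entries $O(\Delta)$. Two equivalent reduced matrices are equivalent by an element of a fixed finite subset of $\mathrm{GL}_n(\Z)$. So one can check in polynomial time whether a matrix is the lexicographically first reduced matrix in its class.

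Let $L$ have determinant $\Delta$. Then $h(L)$ is the number of pairs consisting of the prime factorization of $\Delta$ and a first reduced matrix in the genus of $L$. Such a pair has polynomial length. It can be verified in polynomial time, by testing the primes and comparing the $p$-adic invariants of \cite[Chapter 15]{CS2} for $p\mid2\Delta$.

(2) \emph{Choice of the primes.} A random integer $\equiv1\pmod8$ in $(P,(1+\varepsilon)P]$ is prime with probability $\gg w^{-6}$. So we can choose the primes \eqref{pool} independently and uniformly from $\mathcal P$ by repeated trials. Let $f$ be $8$ times their product. By quadratic reciprocity, the conditions of Section \ref{construction} on each of $p_0$ and $p_v$ hold throughout a suitable reduced class modulo $f$. We find these classes by choosing a nonresidue modulo each prime at random and using the Chinese remainder theorem.

We have $\log f\ll w^{11}$, while $\sqrt{\log X}\asymp w^{12}$. So Theorem \ref{page} applies with $x=X$. If a character $\psi$ is attached to $X$, fix an odd prime factor of its conductor. With probability $1-o(1)$, this prime is not among the primes \eqref{pool}, and then the conductor does not divide $f$. In that case, a random element of $(X,2X]$ in a given reduced class modulo $f$ is prime with probability $\gg w^{-24}$. So the primes in $\mathcal V$ can also be found by repeated trials. We stop all searches after polynomially many steps. The total probability of failure is $o(1)$.

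\emph{Recovery of $\per(\Gamma)$.} For each of the five values of $r$, form $L^{(1)}$ and $L^{(2)}$. Their coefficients have $O(w^{25})$ digits and known factorizations. From their class numbers we compute $Z_r$ in \eqref{Zdef} to within $1/10$. This takes polynomial time, since $c_n$ is a fixed rational multiple of a power of $\sqrt\pi$. We output the integer nearest to
\[
\tfrac12\bigl(\max_rZ_r+\min_rZ_r\bigr).
\]
By Theorems \ref{ZSigma} and \ref{average}, with probability $1-o(1)$ we have
\[
Z_r=\per(\Gamma)+\leg r{k_0}\Xi+o(1)\qquad\text{for all } r.
\]
If the middle term is absent, the output is correct. Otherwise $k_0\leq K_0<P$, so each symbol is $\pm1$, and it is $+1$ for $r=1$. By Lemma \ref{beta}, we have $\leg{r_j}{k_0}=+1$ with probability $(1+\beta(k_0))/2\leq1/2+o(1)$, independently for $1\leq j\leq 4$. So both signs occur with probability at least $15/16-o(1)$, and then $\Xi$ cancels in the output.

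The last assertion follows from Valiant's theorem \cite{Va}, after reducing the error probability by repetition.
\end{proof}

\begin{Cor}\label{type}
Computing the type number of an order in a definite quaternion algebra over $\Q$, given a multiplication table and the factorization of the reduced discriminant, is \#P-hard under randomized reductions.
\end{Cor}
\begin{proof}
The even Clifford algebra of $a_1x_1^2+a_2x_2^2+a_3x_3^2$ is an order of reduced discriminant $4a_1a_2a_3$, with an explicit multiplication table. This construction induces a bijection from the classes in the genus of the form to the isomorphism classes of orders which are locally isomorphic to this order \cite[Chapter 22]{Vo}. So the type number equals the class number, and Theorem \ref{main}(2) applies with $n=3$.
\end{proof}

\begin{Rmk}
Randomness is used both to find the primes and to evaluate $\Sigma_r$, and we do not have a deterministic reduction. Our determinants are divisible by powers of the primes in $\mathcal V$, so the proof does not cover squarefree determinants or maximal quaternion orders. It also says nothing about rank $2$.
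\end{Rmk}

\section{Hermitian lattices}

We fix an imaginary quadratic field $E$ and an integer $n\geq1$. The notations of Sections 3--5 are no longer in force. A quantity is \emph{bounded} if it is bounded in terms of $E$ and $n$. Let $(L,H)$ be a positive definite hermitian $\mathcal O_E$-lattice of rank $n$ with $H(L,L)\subset\mathcal O_E$, given by a pseudo-basis and a Gram matrix. Let $L^{\#}$ be its dual lattice, and put $\Delta=[L^{\#}:L]$.

\begin{Thm}\label{herm}
The class number $h(L)$ is a linear combination, with fixed rational coefficients, of a bounded number of finite Euler products. Given the prime factors of $\Delta$, all their factors, and hence $h(L)$, can be computed in deterministic polynomial time.
\end{Thm}
\begin{proof}
We have $h(L)=\sum_fW_f$, where
\[
W_f=\sum_{L'\in\gen(L)}\frac{\#\{g\in\Aut(L'):\ g\text{ has characteristic polynomial }f\}}{\#\Aut(L')}.
\]
Only a fixed finite set of polynomials $f$ can occur. We fix one of them.

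\emph{Step 1: passing to a maximal order.} The algebra $E[g]$ depends only on $f$. It is a product $K_1\times\cdots\times K_l$ of cyclotomic extensions of $E$, and the adjoint involution is complex conjugation on each factor. Let $K_i^+$ be the maximal real subfield of $K_i$, and put $\mathcal O=\prod_i\mathcal O_{K_i}$. Fix a positive even integer $c$ which is divisible by the discriminants of the $K_i$ and satisfies $c\,\mathcal O\subset\mathcal O_E[g]$.

Let $\Lambda$ be the largest $\mathcal O$-stable sublattice of $L'$. Then $cL'\subset\Lambda\subset L'$. Moreover $\Lambda=\Lambda_1\perp\cdots\perp\Lambda_l$, where $\Lambda_i$ is an $\mathcal O_{K_i}$-lattice whose rank $n_i$ is determined by $f$. On $\Lambda_i$ we have $H=\mathrm{Tr}_{K_i/E}\circ H_i$ for a unique totally positive definite hermitian form $H_i$ over $K_i$.

Conversely, suppose that $\Lambda_p$ is given. Let $N_p(\Lambda_p)$ be the number of $g$-stable $\mathcal O_E\otimes\Z_p$-lattices between $\Lambda_p$ and $c^{-1}\Lambda_p$ which are isometric to $L_p$ and have $\Lambda_p$ as their largest $\mathcal O$-stable sublattice. Counting the pairs $(L',g)$ according to $\Lambda$, we obtain
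\begin{equation}\label{Wf}
W_f=\sum_{\gen(\Lambda_1),\dots,\gen(\Lambda_l)}\ \prod_{i=1}^lm(\Lambda_i)\prod_pN_p(\Lambda_p).
\end{equation}

\emph{Step 2: the local classes.} We claim that, for each $p$, a bounded number of classes $\Lambda_p$ have $N_p(\Lambda_p)\neq0$, and that these classes and the values of $N_p$ can be listed in polynomial time.

Let $p\nmid c$. All fields involved are abelian over $\Q$ and unramified at $p$, and the splitting of $p$ depends only on $p$ modulo a fixed integer. The local lattices are classified by their Jordan exponents, and taking the trace preserves exponents. So $N_p(\Lambda_p)$ is $1$ if the exponents of the $\Lambda_{i,p}$, with the multiplicities given by the local degrees, make up those of $L_p$. It is $0$ otherwise. If also $p\nmid\Delta$, only the unimodular class occurs.

Let $p\mid c$. At each prime of $K_i^+$ above $p$, a hermitian lattice is an orthogonal sum of modular lattices of rank at most $2$ (see \cite{J}; the split case is elementary). Each summand is obtained from a member of a fixed finite list by multiplying the form by a power of $p$. Since $cL'\subset\Lambda\subset L'$, the exponents of the elementary divisors of $\Lambda_p^\#/\Lambda_p$ are within a bounded distance of those of $L_p^\#/L_p$. So there are boundedly many choices for these powers of $p$. For each candidate, there are boundedly many lattices between $\Lambda_p$ and $c^{-1}\Lambda_p$. Isometry is decided by Jacobowitz's invariants \cite{J}, which are read off from a Jordan splitting in polynomial time. This allows us to remove repetitions and to compute $N_p$.

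\emph{Step 3: the masses.} Let $C_i\in\Q$ be the mass of the standard hermitian lattice $\mathcal O_{K_i}^{n_i}$. By the mass formula \cite[Theorem 10.20]{GY},
\[
m(\Lambda_i)=C_i\prod_p\lambda_p(\Lambda_{i,p}).
\]
Here $\lambda_p\in\Q$ is the quotient of the local densities of the standard lattice and of $\Lambda_i$ at the primes above $p$, multiplied by an explicit power of the norm of the determinant. For $p\nmid c$, and at split primes, the densities are given by the closed formula \cite[Theorem 7.3]{GY}. In particular $\lambda_p=1$ for the unimodular class at $p\nmid c$.

At the remaining fixed set of primes, we rescale the form to be integral and use \cite[Theorem 4.3]{C}. It expresses the density by the indices of two explicit modules and the number of rational points on the special fiber of the smooth integral model. The model is obtained from a descending chain of modules $T^0\supset T^1\supset\cdots$, each defined from the previous one by linear algebra. In the notation of \cite[Section 3]{C},
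\[
\varphi_0(2x)=\psi_0(2x^{ad}x)\qquad(x\in T^0),
\]
so $2T^0\subset T^1$. The proof of \cite[Theorem 3.12]{C} then gives $4T^0\subset T^j$ for all $j$. Hence the chain stabilizes after boundedly many steps, and each step requires testing boundedly many cosets of $4T^0$. The special fiber lies in an affine space of bounded dimension over a fixed finite field, so its points can be counted one by one. All of this takes polynomial time.

\emph{Step 4: the product formula.} Let $\epsilon_p(\Lambda_{i,p})\in\{\pm1\}$ be the product, over the primes of $K_i^+$ above $p$, of the norm residue symbols of the determinant with respect to $K_i/K_i^+$. By Landherr's theorem \cite[Chapter 10]{S}, a family $(\Lambda_{i,p})_p$, unimodular for almost all $p$, comes from a totally positive definite genus if and only if $\prod_p\epsilon_p(\Lambda_{i,p})=1$. Inserting the factors $\frac12(1+\prod_p\epsilon_p(\Lambda_{i,p}))$ in \eqref{Wf}, we get
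\[
W_f=2^{-l}C_1\cdots C_l\sum_{I\subset\{1,\dots,l\}}\ \prod_{p\mid c\Delta}\Bigl(\sum_{\Lambda_p}N_p(\Lambda_p)\prod_{i=1}^l\lambda_p(\Lambda_{i,p})\prod_{i\in I}\epsilon_p(\Lambda_{i,p})\Bigr).
\]
This is the required expression.
\end{proof}

\begin{Rmk}
The difference between the two main theorems lies in Step 4. The eigenspaces of a unitary transformation are hermitian spaces, and the local invariants of each are tied together by a single product formula. The eigenline of an orthogonal reflection has a determinant in $\Q^\times/\Q^{\times2}$. Its valuations at some primes determine its residue symbols at all the others, and Section 3 shows that these relations can encode any bipartite graph.
\end{Rmk}

\end{document}
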